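\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb,mathtools,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmun}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\subs}{\subseteq}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\haus}[1]{\mathscr{H}^{#1}}
\newcommand{\HH}{\mathscr{H}^{h}}
\newcommand{\HC}{\mathscr{H}^{h}_{\infty}}
\newcommand{\lpack}[1]{\underline{\mathscr{P}}^{#1}}
\newcommand{\boxm}[1]{\boldsymbol{\nu}^{#1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

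\begin{document}

\title[Subsets of finite and of non-$\sigma$-finite measure]
{Subsets of finite and of non-$\sigma$-finite\\ Hausdorff measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hausdorff measures $\HH$ on complete separable metric spaces are studied with no
doubling assumption on $h$ or on the space. For continuous $h$ we prove that
an analytic set of non-$\sigma$-finite measure contains continuum many
disjoint compact sets of non-$\sigma$-finite measure, which solves a problem
of C.~A.~Rogers, and that a compact set has a subset of finite positive measure
if and only if it carries a Frostman measure. Both statements fail for some
right-continuous $h$. We also show that Hewitt-Stromberg and lower packing
measures on the line are not semifinite, answering a question of Zindulka,
and that the inequality $\haus{gh}(X\times Y)\geq\haus g(X)\cdot\haus h(Y)$
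can fail.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an analytic set in a complete separable metric space and let $\HH$
be the Hausdorff measure given by a Hausdorff function $h$ (see
Section~\ref{sec:measures} for the definitions). In 1952
Besicovitch~\cite{Bes} and Davies~\cite{Dav52} proved that for $A\subs\Rset^n$
\begin{equation}\label{eq:F}
  \HH(A)>0\ \Longrightarrow\ 0<\HH(K)<\infty
  \text{ for some compact }K\subs A.
\end{equation}
Larman~\cite{Lar} extended this to spaces that are finite-dimensional in his
sense. In 1995 Howroyd~\cite{How95} proved it in all spaces, provided that
$h$ is continuous and doubling, i.e.\ $h(2t)\leq Ch(t)$. Some hypothesis is
needed: in 1969 Davies and Rogers~\cite{DR} found a compact space and a
continuous $h$ for which $\HH$ takes exactly the values $0$ and $\infty$.

A consequence of~\eqref{eq:F} is that a set can fail to be $\sigma$-finite
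only for the obvious reason:
\begin{equation}\label{eq:D}
  \text{$A$ is not $\sigma$-finite}\ \Longrightarrow\
  \begin{array}{l}
  \text{$A$ contains uncountably many disjoint}\\
  \text{compact sets of positive measure.}
  \end{array}
\end{equation}
The Davies--Rogers example does not refute~\eqref{eq:D}. The problem
whether~\eqref{eq:D} always holds goes back to Rogers, see~\cite{Rog62} and
\cite[\S2.7]{Rog}. In the language of Dellacherie~\cite{Del} it asks whether
every thin set is $\sigma$-finite. The answer is affirmative in Euclidean
spaces~\cite{Dav68} and in the other settings where~\eqref{eq:F} is available.
To our knowledge the general case has been open, even for compact $A$.

The same issues arise for other fractal measures. Packing measure
satisfies~\eqref{eq:F} by a theorem of Joyce and Preiss~\cite{JP}.
Zindulka~\cite{Zin} proved product inequalities for packing, lower packing and
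Hewitt-Stromberg measures that hold for all metric spaces and all Hausdorff
functions. He asked when the latter two measures are semifinite, and in
particular whether the lower packing measure $\lpack s$ can fail to be
semifinite on the line. We show that it fails for every $0<s<1$. The cause is
the same as in the Davies--Rogers space: there is a set of infinite measure
on which every finite Borel measure is carried by a null set.

Our main result says that for Hausdorff measures this is the only possible
obstacle to~\eqref{eq:F}, and that there is no obstacle to~\eqref{eq:D}.

\begin{thmun}
Let $A$ be an analytic set in a complete separable metric space and $h$ a
continuous Hausdorff function.
\begin{enum}
\item If $A$ is not $\sigma$-finite for $\HH$, then $A$ contains continuum many
pairwise disjoint compact sets, none of them $\sigma$-finite.
\item $A$ contains a compact set of finite positive measure if and only if some
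compact subset of $A$ carries a nonzero finite Borel measure that vanishes on
all $\HH$-null sets.
\item If continuity of $h$ is relaxed to right-continuity, then both
{\rm(i)} and {\rm(ii)} fail, and so does~\eqref{eq:D}, even for compact $A$.
\end{enum}
\end{thmun}

The known proofs of~\eqref{eq:F} rest on nets or on covering lemmas. When $h$
is merely continuous, a set of diameter at least $\del$ can still be enlarged
at little cost, but only by an amount $\rho$ that may be far smaller than
$\del$. So one cuts the space into finitely many cells of size $\rho$. Large
sets are then no trouble, but sets of sizes between $\rho$ and $\del$ tie the
cells together, and the cells cannot be handled one at a time. We handle all of
them at once by a topological theorem. For (ii) this is Kakutani's fixed point
theorem, which thins out a set so that an optimal Frostman measure has nearly
prescribed masses in the cells. For (i) it is the Borsuk--Ulam theorem, which
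splits a set violating~\eqref{eq:F} into two parts, each having almost the
Hausdorff content of the whole.

Section~\ref{sec:measures} fixes notation and proves the increasing sets lemma
in the generality required for analytic sets. Part (ii) of the theorem is
proved in Section~\ref{sec:finite} and part (i) in Section~\ref{sec:rogers}.
Section~\ref{sec:ex} contains three examples. The first proves (iii), the
second answers Zindulka's question, and the third shows that his product
inequalities have no unrestricted counterpart for Hausdorff measures.
Section~\ref{sec:rem} collects comments and questions.

\section{The measures}\label{sec:measures}

Throughout, $(X,d)$ is a complete separable metric space. Passing to
$\min(d,1)$ does not affect Hausdorff measures, so we assume that $d$ is
bounded. Closed balls are denoted by $B(x,r)$. The letters
$\mu,\sigma,\lambda$ stand for finite Borel measures, and $\norm\mu$ is the
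total mass. A measure \emph{on} a set $L$ is one that vanishes off $L$.

\subsection*{Hausdorff measure and content}
As in~\cite{Rog}, Hausdorff functions are right-continuous. Precisely, a
\emph{Hausdorff function} is a nondecreasing right-continuous function
$h:[0,\infty)\to[0,\infty)$ that vanishes at $0$ and nowhere else. Write
$h(U)=h(\diam U)$ and, for $0<\del\leq\infty$,
$$
  \HH_\del(E)=\inf\Bigl\{\sum\nolimits_i h(U_i):
  E\subs\bigcup\nolimits_iU_i,\ \diam U_i\leq\del\Bigr\},\qquad
  \HH(E)=\sup_{\del>0}\HH_\del(E).
$$
The sum is the \emph{cost} of the cover and $\HC$ is the \emph{content}.
The content has the same null sets as $\HH$. Being Borel-regular, $\HH$ is
continuous along increasing sequences of arbitrary sets. Right-continuity of
$h$ gives
\begin{equation}\label{eq:outer}
  \HC(E)=\inf\{\HC(G):G\supseteq E\text{ open}\}.
\end{equation}
Hence $\HC$ is upper semicontinuous on the space of compact sets with the
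Hausdorff metric. If $h$ is continuous, then for all $\del,\eps>0$ there is
$\rho>0$ such that
\begin{equation}\label{eq:rho}
  h(t+2\rho)\leq(1+\eps)h(t)\qquad\text{for }\del\leq t\leq\diam X.
\end{equation}

The following remark will be used twice. For each point of a countable dense
set choose a countable dense set of radii. A compact set that misses all the
resulting spheres is zero-dimensional. A zero-dimensional compact metric space
has finite clopen partitions of arbitrarily small mesh and admits a continuous
injection into $(0,1)$.

\subsection*{Frostman measures}
\begin{defn}
A measure $\mu$ is \emph{$\del$-Frostman} if $\mu(U)\leq h(U)$ for every Borel
set $U$ with $\diam U<\del$. It is \emph{Frostman} if this holds with
$\del=\infty$. For a compact set $L$ let
$$
  W_\del(L)=\max\{\norm\mu:\mu\text{ is a $\del$-Frostman measure on }L\}.
$$
\end{defn}
By right-continuity it is enough to test open sets $U$. The $\del$-Frostman
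measures on a compact set therefore form a convex weakly compact set, and the
maximum is attained. We write $\mu\ll\HH$ if $\mu$ vanishes on all Borel
$\HH$-null sets. Every $\del$-Frostman measure has this property, and a small
multiple of it is Frostman.

\subsection*{Increasing sets}
Results of the following kind are due to Sion and Sjerve~\cite{SS} in
$\sigma$-compact spaces and to Davies~\cite{Dav70}, whose theorem covers
$h(t)=t^s$ in all metric spaces, cf.~\cite[471G]{Fre}. We know of no reference
for the generality we need, so we give a proof. Its first step is their
argument, and it settles the case of compact $X$. The alternative in (c) below
is modelled on the proof of Davies' theorem.

\begin{prop}\label{prop:inc}
Let $h$ be continuous. If $E_1\subs E_2\subs\cdots\subs X$ and $E=\bigcup_nE_n$,
then $\HC(E)=\sup_n\HC(E_n)$.
\end{prop}
\begin{proof}
Let $c=\sup_n\HC(E_n)$ and $D=\{2^{-k}:k\geq0\}$. For each $n$ choose a cover
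$\{U^n_i:i\geq1\}$ of $E_n$ by nonempty sets and numbers
$\diam X+1\geq d^n_1\geq d^n_2\geq\dots>0$ such that
$$
  \diam U^n_i\leq d^n_i,\qquad \sum\nolimits_ih(d^n_i)\leq c+\tfrac1n.
$$
Then $h(d^n_i)\leq(c+1)/i$, so $\sup_nd^n_i\to0$ as $i\to\infty$. Using
separability, Ramsey's theorem and diagonalization, pass to a subsequence
along which, for each $i$,
\begin{enumerate}[\rm(a)]
\item $d^n_i$ converges to a number $d_i$;
\item $\dist(\cdot,U^n_i)$ converges pointwise to a $1$-Lipschitz function $f_i$;
\item for each $\del\in D$, either $\dist(U^n_i,U^{n'}_i)>\del$ for all large
$n\neq n'$, or else $\dist(U^n_i,U^{n'}_i)\leq\del$ for all large $n,n'$.
\end{enumerate}
Put $a=\sum_ih(d_i)\leq c$ and note that $\diam\{f_i\leq r\}\leq d_i+2r$. Given
$\eps>0$, choose $\eps_i>0$ with $\sum_ih(d_i+2\eps_i)\leq a+\eps$ and let
$F=\bigcap_i\{f_i\geq\eps_i\}$. Then $\HC(X\setminus F)\leq a+\eps$. Fix $p$ and
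put $Z=E_p\cap F$. We shall prove that
\begin{equation}\label{eq:Z}
  \HH(Z)\leq c-a.
\end{equation}
Letting $p\to\infty$ then gives $\HH(E\cap F)\leq c-a$, and so $\HC(E)\leq c+\eps$.

\emph{Step 1.} Let $K\subs F$ be compact. The convergence in (b) is uniform on
$K$. Hence, for each $I$ and all large $n$, the sets $U^n_i$ with $i>I$ cover
$Z\cap K$. Their cost is at most $c+\frac1n-\sum_{i\leq I}h(d^n_i)$. Letting
$n\to\infty$ and then $I\to\infty$ we get $\HH(Z\cap K)\leq c-a$.
So~\eqref{eq:Z} holds if $\HH$-almost all of $Z$ lies in a $\sigma$-compact
subset of $F$. Finite Borel measures on $F$ are tight. It is therefore enough
to cover $Z$ by countably many totally bounded sets and one set of finite
$\HH$-measure.

\emph{Step 2.} Choose $I(n)\to\infty$ so slowly that
$\sum_{i\leq I(n)}\abs{h(d^n_i)-h(d_i)}\to0$, and fix a free ultrafilter
$\mathcal U$. For $Y\subs X$ let
$$
  m(Y)=\lim_{\mathcal U}\sum\{h(d^n_i):i>I(n),\ U^n_i\cap Y\neq\emptyset\}.
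$$
Call $Y$ \emph{sharp} if the same limit, with the sum restricted to the sets
$U^n_i$ that meet both $Y$ and $X\setminus Y$, is zero. Sharp sets form an
algebra, and $\sum_km(A_k)\leq c$ whenever the sets $A_k$ are sharp and
disjoint. If $g$ is $1$-Lipschitz, then $\{g>\theta\}$ is sharp for all but
countably many $\theta$. Indeed, given finitely many values $\theta$, for large
$n$ no set $U^n_i$ with $i>I(n)$ crosses two of these levels.

For $\del\in D$ only finitely many $i$ satisfy $d_i\geq\del$. We can thus
choose $\theta_\del\in[5\del,6\del]$ so that the set
$$
  G_\del=\{x:f_i(x)>\theta_\del\text{ whenever }d_i\geq\del\}
$$
is sharp. For $\eta\in D$ let $G^\eta=\bigcup_{\del\leq\eta}G_\del$.

The set $F\setminus G^\eta$ is totally bounded. Indeed, for each $\del\leq\eta$
in $D$ it is covered by the finitely many sets $\{f_i\leq6\del\}$ with
$d_i\geq\del$ and $\eps_i\leq6\del$. As $\del\to0$, the last condition forces
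$i\to\infty$, so the diameters of these sets tend to zero. By Step 1 it
remains to prove that $Z\cap\bigcap_\eta G^\eta$ has finite measure. This will
follow from
\begin{equation}\label{eq:Geta}
  \HH_\eta(Z\cap G^\eta)\leq2c+1\qquad\text{for all }\eta\in D.
\end{equation}

\emph{Step 3.} Fix $\eta$ with $G^\eta\neq\emptyset$. Choose a sequence of pairs
$(x_j,\del_j)$, $j\geq1$, with $\del_j\in D$ and $\del_j\leq\eta$, such that
$\{x_j:\del_j=\del\}$ is a dense subset of $G_\del$ for every $\del\leq\eta$ in
$D$. Choose sharp balls $B_j=B(x_j,r_j)$ with $r_j\in[4\del_j,5\del_j]$ and put
$Y_j=B_j\cap G_{\del_j}$. The sets $Y_j$ are sharp and their union is $G^\eta$.

If $d_i\geq\del_j$, then $f_i(x_j)>r_j$, so $U^n_i$ misses $B_j$ for large $n$.
Consequently, for large $n$ all sets $U^n_i$ meeting $B_j$ have diameter less
than $\del_j$. In particular $\HH_{\del_j}(Z\cap B_j)\leq c$.

We claim that for each $i$ there is $J$ such that for every $j$
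\begin{equation}\label{eq:ghost}
  \lim_{n\to\infty}
  \HH_\eta\bigl(Z\cap U^n_i\cap Y_j\setminus(Y_1\cup\dots\cup Y_J)\bigr)=0.
\end{equation}
This is clear if $d_i=0$, so let $d_i>0$. If $\del_j\leq d_i$, the set
in~\eqref{eq:ghost} is eventually empty. There remain finitely many values
$\del=\del_j\in(d_i,\eta]$, and we apply (c) to each of them. In the first case
of (c), a set of diameter at most $\del$ meets at most one of the sets $U^n_i$,
$n\geq n_0$. Hence $\sum_{n\geq n_0}\HH_\del(Z\cap B_j\cap U^n_i)\leq c$,
and~\eqref{eq:ghost} holds for any $J$. In the second case the set
$T=\bigcup_{n\geq n_0}U^n_i$ has diameter at most $3\del$ if $n_0$ is large.
So $T\cap G_\del\subs Y_l$ for some $l$, and it is enough to take $J\geq l$.
The claim is proved.

Let $I_0=J_0=0$. For $k\geq1$ choose $I_k$ with $\sum_{i>I_k}h(d_i)\leq2^{-k}$,
and then $J_k>J_{k-1}$ that serves in~\eqref{eq:ghost} for all $i\leq I_k$. The
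sets $A_k=\bigcup_{j\leq J_{k+1}}Y_j\setminus\bigcup_{j\leq J_k}Y_j$ are sharp
and partition $G^\eta$. Cover $Z\cap A_k$ by those $U^n_i$ that meet it; for
large $n$ their diameters are less than $\eta$. Split the indices into the
ranges $i\leq I_k$, $I_k<i\leq I(n)$ and $i>I(n)$, use~\eqref{eq:ghost} in the
first range, and pass to the limit along $\mathcal U$. The result is
$$
  \HH_\eta(Z\cap A_k)\leq\sum\nolimits_{i>I_k}h(d_i)+m(A_k).
$$
The sum of the right-hand sides over $k\geq0$ is at most $a+1+c$, which
proves~\eqref{eq:Geta}.
\end{proof}

Choquet's theorem~\cite[30.13]{Kec} concerns a finite monotone set function
$\gamma$ on a Polish space that is continuous along increasing sequences and
outer regular at compact sets. It states that for a Borel set $B$ the value
$\gamma(B)$ is the supremum of $\gamma(C)$ over compact $C\subs B$. By
Proposition~\ref{prop:inc} and~\eqref{eq:outer} it applies to
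$\gamma(B)=\HC(\pi(B))$ for any continuous map $\pi$ into $X$.

\begin{coro}\label{coro:cap}
Let $h$ be continuous, $\pi:\omega^\omega\to X$ continuous and
$B\subs\omega^\omega$ Borel. If $\HH(\pi(B))>0$, then $\HH(\pi(C))>0$ for some
compact $C\subs B$.
\end{coro}

\section{Subsets of finite measure}\label{sec:finite}

The first lemma takes the place of the upper density theorem. Its proof is a
plain exhaustion and needs no covering lemma.

\begin{lem}\label{lem:sparse}
Let $\mu$ be a measure on a compact set $L$ that vanishes on all compact sets
of finite $\HH$-measure. For every $\eps>0$ there are a compact set $K\subs L$
and $\del>0$ such that $\mu(K)\geq(1-\eps)\norm\mu$ and $\eps^{-1}\mu|_K$ is
$\del$-Frostman.
\end{lem}
\begin{proof}
Call a compact set $K\subs L$ \emph{sparse} if $\eps^{-1}\mu|_K$ is
$\del$-Frostman for some $\del$. Disjoint compact sets have positive distance,
so a finite disjoint union of sparse sets is sparse. Take a maximal disjoint
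family of sparse sets of positive $\mu$-measure. It is countable. Let $R$ be the
part of $L$ that it leaves uncovered. We need to show that $\mu(R)=0$.

For each $n$ take a maximal disjoint family $\mathcal V_n$ of compact sets
$U\subs R$ with $\diam U<\frac1n$ and $\mu(U)>\eps h(U)$. It is countable, and
it covers $\mu$-almost all of $R$. For otherwise the rest of $R$ would contain
a compact set of positive $\mu$-measure; this set is not sparse, so one of its
compact subsets could be added to $\mathcal V_n$. The set
$E=\bigcap_n\bigcup\mathcal V_n$ thus satisfies $\mu(E)=\mu(R)$ and
$\HH(E)\leq\norm\mu/\eps$. By the hypothesis and inner regularity, $\mu(E)=0$.
\end{proof}

The next lemma is the main step. The fixed point argument imitates the price
adjustment used in existence proofs for economic equilibria: a cell that
receives too much mass is shrunk, and one that receives too little is enlarged.

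\begin{lem}\label{lem:thin}
Let $h$ be continuous, $K$ a zero-dimensional compact set, $\eps,\del>0$ and
$c\geq1$. Let $\mu$ be a measure on $K$ such that $c^{-1}\mu$ is Frostman and
$\eps^{-1}\mu$ is $\del$-Frostman. There are a compact set $L\subs K$ and a
measure $\sigma$ on $L$ such that
\begin{enum}
\item $W_\del(L)\leq\norm\mu$,
\item $(1-\eps)\norm\mu\leq\norm\sigma\leq\norm\mu$,
\item $\sigma/(c(1+\eps))$ is Frostman.
\end{enum}
\end{lem}
\begin{proof}
Take $\rho$ as in~\eqref{eq:rho}. Partition $K$ into relatively clopen cells
$P_1,\dots,P_N$ of diameter at most $\rho$ and put $a_i=\mu(P_i)$. Let
$f:K\to(0,1)$ be a continuous injection. For $t\in[0,1]^N$ let
$$
  L_t=\bigcup\nolimits_i\{x\in P_i:f(x)\leq t_i\},\qquad w(t)=W_\del(L_t).
$$
The function $w$ is continuous. Indeed, $f^{-1}$ is uniformly continuous on
$f(K)$. So, given $0<r<\del$, the set $L_t\setminus L_s$ is covered by $N$ Borel
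sets of diameter at most $r$ once $s$ and $t$ are close enough, and then
$w(t)\leq w(s)+Nh(r)$.

Let $S(t)$ be the set of $\del$-Frostman measures on $L_t$ of mass $w(t)$. It
is nonempty and convex. A measure on $K$ is a measure on $L_t$ exactly when it
annihilates the continuous function $\sum_i\chi_{P_i}(f-t_i)_+$. Together with
continuity of $w$ this shows that the graph of $S$ is closed, hence compact.
Since the cells are clopen, the correspondence
$$
  \Sigma(t)=\{(\sigma(P_1),\dots,\sigma(P_N)):\sigma\in S(t)\}
  \subs[0,W_\del(K)]^N
$$
also has a compact graph and nonempty convex values. Define
$$
  \tau_i(t,b)=\min\bigl(1,\max(0,t_i+a_i-b_i)\bigr),\qquad i=1,\dots,N.
$$
By Kakutani's theorem~\cite{Kak}, a correspondence of a compact convex subset of
a Euclidean space into itself with a closed graph and nonempty convex values
has a fixed point. Apply it to $(t,b)\mapsto\{\tau(t,b)\}\times\Sigma(t)$ on
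$[0,1]^N\times[0,W_\del(K)]^N$. We obtain $t$ and $\sigma\in S(t)$ such that
$t=\tau(t,b)$, where $b_i=\sigma(P_i)$. Put $L=L_t$.

If $b_i>a_i$, then $t_i=0$, so $L\cap P_i=\emptyset$ and $b_i=0$, which is
absurd. Hence $b_i\leq a_i$ for all $i$, and
$W_\del(L)=\norm\sigma\leq\norm\mu$. If $b_i<a_i$, then $t_i=1$, so
$P_i\subs L$. Since $\eps^{-1}\mu|_L$ is a $\del$-Frostman measure on $L$,
$$
  \norm\mu-\norm\sigma\leq\sum_{b_i<a_i}a_i\leq\mu(L)\leq\eps W_\del(L)
  \leq\eps\norm\mu.
$$
This proves (i) and (ii).

Let $U\subs K$ be Borel. If $\diam U<\del$, then $\sigma(U)\leq h(U)$.
Otherwise let $U'$ be the union of the cells that meet $U$. Then
$\diam U'\leq\diam U+2\rho$, and
$\sigma(U)\leq\sigma(U')\leq\mu(U')\leq c(1+\eps)h(U)$. This proves (iii).
\end{proof}

\begin{thm}\label{thm:finite}
Let $h$ be continuous. For a compact metric space $L$ the following are
equivalent:
\begin{enum}
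\item there is a compact set $K\subs L$ with $0<\HH(K)<\infty$,
\item there is a nonzero Frostman measure on $L$,
\item there is a nonzero measure $\mu\ll\HH$ on $L$.
\end{enum}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) is classical. Choose $\del$ with
$\HH_\del(K)>\frac12\HH(K)$ and take a maximal disjoint family of compact sets
$U\subs K$ with $\diam U<\del$ and $\HH(U)>2h(U)$. By the choice of $\del$ it
does not cover almost all of $K$. If $K'$ is a compact set of positive measure
in the remainder, then $\frac12\HH|_{K'}$ is $\del$-Frostman.
(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i): Suppose that (i) fails. Then every measure on $L$ that is
absolutely continuous with respect to $\HH$ satisfies the hypothesis of
Lemma~\ref{lem:sparse}. All but countably many spheres with a given centre are
$\mu$-null, so we may restrict $\mu$ to a zero-dimensional compact set $L_0$ of
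positive $\mu$-measure. Lemma~\ref{lem:sparse} yields a nonzero Frostman
measure $\mu_0$ on $L_0$.

Let $\eps_k=2^{-k-1}$ and $c_k=\prod_{j<k}(1+\eps_j)$. Suppose that $\mu_k$ is a
measure on a compact set $L_k\subs L_0$ and that $\mu_k/c_k$ is Frostman. Apply
Lemma~\ref{lem:sparse} to $\mu_k$ and $\eps_k$ to get $K_k\subs L_k$ and
$\del_k$; we may take $\del_k<\eps_k$. Then apply Lemma~\ref{lem:thin} to
$\mu_k|_{K_k}$. We get a compact set $L_{k+1}\subs L_k$ and a measure
$\mu_{k+1}$ on it such that $\mu_{k+1}/c_{k+1}$ is Frostman and
$$
  (1-\eps_k)^2\norm{\mu_k}\leq\norm{\mu_{k+1}}\leq\norm{\mu_k},\qquad
  W_{\del_k}(L_{k+1})\leq\norm{\mu_k}\leq\norm{\mu_0}.
$$
Let $\mu_\infty$ be a weak limit point of the sequence $\mu_k$. It is a nonzero
measure on $\bigcap_kL_k$, and $\mu_\infty/\sup_kc_k$ is Frostman. So
Lemma~\ref{lem:sparse} applies to $\mu_\infty$. For each $\eps\in(0,1)$ it
provides $\del>0$ and a $\del$-Frostman measure on $\bigcap_kL_k$ of mass at
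least $(1-\eps)\norm{\mu_\infty}/\eps$. Taking $k$ with $\del_k<\del$ we get
$$
  \frac{1-\eps}{\eps}\norm{\mu_\infty}\leq W_{\del_k}(L_{k+1})\leq\norm{\mu_0},
$$
which is false for small $\eps$.
\end{proof}

This proves part (ii) of the theorem in the introduction. With
Corollary~\ref{coro:cap} it gives a criterion for semifiniteness.

\begin{coro}
For continuous $h$, the measure $\HH$ is semifinite on the Borel subsets of $X$
if and only if every compact set of positive measure carries a nonzero
Frostman measure.
\end{coro}

\section{Solution of the Rogers problem}\label{sec:rogers}

In this section $h$ is continuous. Borrowing a term from the theory of
submeasures, we call a compact set \emph{pathological} if it carries no nonzero
measure $\mu\ll\HH$. Compact subsets of a pathological set are pathological.
Every measure $\mu$ on a pathological set is carried by a Borel $\HH$-null set:
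take a null set of the largest possible $\mu$-measure, and note that off this
set $\mu\ll\HH$.

\begin{lem}\label{lem:dust}
Let $K$ be pathological and $M,\eps>0$. There is $\del>0$ such that every set
$E\subs K$ with $\HH_\del(E)<M$ satisfies $\HC(E)<\eps$.
\end{lem}
\begin{proof}
Otherwise there are sets $E_n\subs K$ with $\HC(E_n)\geq\eps$ and covers
$\{U^n_i\}_i$ of $E_n$, of cost less than $M$, by nonempty subsets of $K$ of
diameter at most $\frac1n$. Let $\mu_n$ be the measure obtained by placing, for
each $i$, the mass $h(U^n_i)$ at a point of $U^n_i$. We may assume that $\mu_n$
converges weakly to a measure $\mu$ on $K$.

As $\mu$ is carried by a null set, \eqref{eq:outer} gives an open set $G$ with
$\HC(G)<\eps/2$ and $\mu(K\setminus G)=0$. Choose $r>0$ so that the closed
$r$-neighbourhood $F$ of $K\setminus G$ has $\mu(F)<\eps/2$. If $\frac1n<r$,
every $U^n_i$ that meets $K\setminus G$ lies in $F$, so
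$\HC(E_n\setminus G)\leq\mu_n(F)$. Since $\limsup_n\mu_n(F)\leq\mu(F)$, we get
$\HC(E_n)<\eps$ for large $n$, a contradiction.
\end{proof}

The lemma reduces a lower bound for the content of a set to finitely many
tests. Two complementary sets can pass all the tests together, by the
polynomial bisection argument of Stone and Tukey~\cite{ST}, which turns out
to need no additivity.

\begin{lem}\label{lem:split}
Let $K$ be pathological and zero-dimensional, and let $0<c<\HC(K)$. Then $K$
contains two disjoint compact sets, each of content greater than $c$.
\end{lem}
\begin{proof}
Choose $\eps>0$ with $\HC(K)>c+5\eps$ and put $M=c+2\eps$. Let $\del$ be given
by Lemma~\ref{lem:dust}, and take $\rho$ as in~\eqref{eq:rho} with $\eps/M$ in
place of $\eps$. Partition $K$ into finitely many relatively clopen cells of
diameter at most $\rho$. Let $Q_1,\dots,Q_N$ be all the unions of cells whose
content is at least $2\eps$. We claim that for $E\subs K$
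\begin{equation}\label{eq:test}
  \HC(E)<M\ \Longrightarrow\ \HC(E\cap Q_j)<\eps\text{ for some }j.
\end{equation}
Indeed, take a cover of $E$ of cost less than $M$. Let $F$ be the union of the
cells that meet a member of diameter at least $\del$. By~\eqref{eq:rho},
$\HC(F)\leq M+\eps=c+3\eps$. Therefore $K\setminus F$ is one of the sets $Q_j$.
The set $E\cap Q_j$ is covered by the members of diameter less than $\del$, so
Lemma~\ref{lem:dust} gives~\eqref{eq:test}.

Let $f:K\to(0,1)$ be a continuous injection. Identify $S^N$ with the unit
sphere in the space of real polynomials of degree at most $N$, and let
$$
  K_p=\{x\in K:p(f(x))\geq0\},\qquad
  O_j=\{p\in S^N:\HC(K_p\cap Q_j)<\eps\}.
$$
The set $O_j$ is open. For if $p\in O_j$, there is an open set
$G\supseteq K_p\cap Q_j$ of content less than $\eps$. The function $p\circ f$ is
negative on the compact set $Q_j\setminus G$, and this persists under small
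changes of $p$. Moreover $O_j$ never contains both $p$ and $-p$, because
$K_p\cup K_{-p}=K$ and $\HC(Q_j)\geq2\eps$.

Let $u_j(p)=\dist(p,S^N\setminus O_j)$. By the Borsuk--Ulam theorem there is
$p\in S^N$ such that $u_j(p)=u_j(-p)$ for $j=1,\dots,N$. At most one of these
two numbers is positive, so both vanish. Thus neither $p$ nor $-p$ lies in any
$O_j$, and~\eqref{eq:test} yields
$$
  \HC(K_p)\geq M,\qquad \HC(K_{-p})\geq M.
$$
The intersection $K_p\cap K_{-p}$ has at most $N$ points. Remove from both sets
an open neighbourhood of this intersection of content less than $\eps$. What
remains are disjoint compact sets of content at least $M-\eps>c$.
\end{proof}

\begin{prop}\label{prop:path}
A pathological set $K$ with $\HH(K)>0$ contains uncountably many disjoint
compact sets of positive measure.
\end{prop}
\begin{proof}
If uncountably many spheres with a common centre meet $K$ in sets of positive
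measure, we are done. Otherwise the countably many spheres considered in
Section~\ref{sec:measures} can be chosen to meet $K$ in a null set. Removing an
open neighbourhood of this set of small content, we may assume that $K$ is
zero-dimensional.

Fix $0<c<\HC(K)$. Repeated use of Lemma~\ref{lem:split} gives compact sets
$K_s\subs K$, $s\in2^{<\omega}$, of content greater than $c$, such that $K_{s0}$
and $K_{s1}$ are disjoint subsets of $K_s$. The sets $\bigcap_nK_{z|n}$,
$z\in2^\omega$, are pairwise disjoint, and by~\eqref{eq:outer} each has content
at least $c$.
\end{proof}

We can now prove the main theorem. The implication (ii)$\Rightarrow$(iii) is a
perfect set argument of a familiar kind, cf.~\cite{Dav68,Del,Rog}. The new part
is (i)$\Rightarrow$(ii).

\begin{thm}\label{thm:rogers}
Let $h$ be continuous and let $A$ be an analytic set in a complete separable
metric space. The following are equivalent:
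\begin{enum}
\item $A$ is not $\sigma$-finite for $\HH$,
\item $A$ contains uncountably many disjoint compact sets of positive measure,
\item there are a compact set $K\subs A$ and a continuous map $K\to2^\omega$
none of whose fibres is $\sigma$-finite.
\end{enum}
\end{thm}
\begin{proof}
We may assume that $A=\pi(\omega^\omega)$, where $\pi$ is continuous.

(i)$\Rightarrow$(ii): Take a maximal disjoint family of compact subsets of $A$
of finite positive measure. If it is uncountable, (ii) holds. Otherwise its
union $S$ is a $\sigma$-finite Borel set, so $\HH(A\setminus S)>0$. By
Corollary~\ref{coro:cap} there is a compact set $L\subs A\setminus S$ of
positive measure. By maximality $L$ has no compact subset of finite positive
measure. It is therefore pathological by Theorem~\ref{thm:finite}, and
Proposition~\ref{prop:path} applies.

(ii)$\Rightarrow$(iii): Apply Corollary~\ref{coro:cap} to the preimages of the
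given sets. We get $c>0$ and an uncountable family $\mathcal C$ of compact
subsets of $\omega^\omega$ whose images are pairwise disjoint and have content
at least $c$. Regard $\mathcal C$ as a subset of the Polish space $\mathcal K$
of nonempty compact subsets of $\omega^\omega$. After discarding countably many
members, $\mathcal C$ has no isolated points.

The relation $\pi(C)\cap\pi(C')=\emptyset$ is open in $\mathcal K^2$. We can
thus choose recursively open sets $\mathcal O_s\subs\mathcal K$,
$s\in2^{<\omega}$, that meet $\mathcal C$ and have diameter at most
$2^{-\abs s}$ in a complete metric, such that the closures of
$\mathcal O_{s0}$ and $\mathcal O_{s1}$ lie in $\mathcal O_s$ and the relation
holds on $\mathcal O_{s0}\times\mathcal O_{s1}$. For $z\in2^\omega$ let $C_z$ be
the only element of $\bigcap_n\mathcal O_{z|n}$. The sets $\pi(C_z)\subs A$ are
pairwise disjoint and depend continuously on $z$. By upper semicontinuity each
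has content at least $c$.

The set $\{(x,z):x\in\pi(C_z)\}$ is compact, so it is the graph of a continuous
map from a compact set $K\subs A$ to $2^\omega$. Compose this map with a
projection of $2^\omega\cong2^\omega\times2^\omega$ onto $2^\omega$. Every fibre
of the composition contains uncountably many disjoint compact sets of positive
measure, and so is not $\sigma$-finite.

(iii)$\Rightarrow$(i) is trivial.
\end{proof}

\section{Three examples}\label{sec:ex}

\subsection*{Discontinuous Hausdorff functions}
Following Davies and Rogers~\cite{DR}, we encode graphs in a metric so that
sets of small diameter are independent. A jump of $h$ lets us encode a closed
graph that is not determined by any finite partition. Given a relation $R$, a
set $U$ is \emph{$R$-independent} if $(U\times U)\cap R=\emptyset$.

\begin{lem}\label{lem:graphs}
There are a zero-dimensional compact metrizable space $X$, a Borel probability
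measure $\lambda$ on $X$ and, for each integer $q\geq2$, a closed symmetric
irreflexive relation $R_q\subs X^2$ and a number $\eta_q>0$ such that
\begin{enum}
\item $\lambda(K)\leq1/q$ for every compact $R_q$-independent set $K$,
\item every clopen set $A$ with $\lambda(A)<\eta_q$ is a union of three clopen
$R_q$-independent sets.
\end{enum}
\end{lem}
\begin{proof}
We use graphs of Erd\H os~\cite{Erd}. There is $\eta_q>0$ such that for all
large $n$ some graph $\Gamma_{q,n}$ on $\{1,\dots,n\}$ has no independent set of
size at least $n/q$, while any set of at most $\eta_qn$ vertices spans a
$3$-colourable subgraph. To see this, choose edges independently with
probability $3q^2/n$. The expected number of independent sets of size
$\lceil n/q\rceil$ is at most $2^ne^{-(3/2+o(1))n}$. If $\eta_q$ is small, the
probability that some set of $t$ vertices, $4\leq t\leq\eta_qn$, spans at least
$3t/2$ edges is at most
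$$
  \sum_{4\leq t\leq\eta_qn}\Bigl(\frac{en}{t}\Bigr)^t
  \Bigl(\frac{eq^2t}{n}\Bigr)^{3t/2}\leq\sum_{t\geq4}2^{-t}=\frac18.
$$
Outside this event every nonempty subgraph with at most $\eta_qn$ vertices has
a vertex of degree at most $2$, which gives $3$-colourability.

Fix a free ultrafilter $\mathcal U$. Consider the Boolean algebra of sequences
$A=(A_n)$ with $A_n\subs\{1,\dots,n\}$, modulo $\mathcal U$, and put
$\lambda(A)=\lim_{\mathcal U}\abs{A_n}/n$. Say that $A$ and $B$ are
\emph{$q$-joined} if for $\mathcal U$-most $n$ an edge of $\Gamma_{q,n}$ joins
$A_n$ to $B_n$. Say that $A$ is \emph{$q$-free} if it is not $q$-joined to
itself. A $q$-free element has $\lambda(A)\leq1/q$, and an element with
$\lambda(A)<\eta_q$ is a union of three $q$-free elements. Take a countable
subalgebra that is closed under a choice of these three elements and contains,
for each $q$, a finite partition of unity into $q$-free elements. Let $X$ be its
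Stone space, and extend $\lambda$ from the clopen sets to a Borel measure.

Let $(x,y)\in R_q$ if all clopen sets $A\ni x$ and $B\ni y$ are $q$-joined. This
relation is closed and symmetric, and $q$-free sets are $R_q$-independent.
Irreflexivity and (ii) follow.

Let $K$ be compact with $\lambda(K)>1/q$. For any finite clopen partition, the
union of the cells meeting $K$ is not $q$-free. Hence two of these cells,
possibly equal, are $q$-joined. Let the mesh tend to zero and pass to a
subsequence along which the two cells converge to points $x,y\in K$. Then
$(x,y)\in R_q$. This proves (i).
\end{proof}

\begin{thm}\label{thm:jump}
There are a compact metric space $X$, a Hausdorff function $h$ and a Frostman
probability measure $\lambda$ on $X$ such that for every Borel set $E\subs X$
$$
  \HH(E)=\begin{cases}0&\text{if }\lambda(E)=0,\\
  \infty&\text{if }\lambda(E)>0.\end{cases}
$$
Thus $X$ is not $\sigma$-finite and has no subset of finite positive measure,
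yet every disjoint family of Borel sets of positive measure is countable.
\end{thm}
\begin{proof}
Take $X$, $\lambda$, $R_q$, $\eta_q$ from the lemma and a compatible metric
$d_0\leq\frac12$. For $(u,v)\in R_q$ let
$\phi_{uv}(x)=d_0(x,u)/(d_0(x,u)+d_0(x,v))$, and put
$$
  \rho_q(x,y)=\max\Bigl(d_0(x,y),\
  \max_{(u,v)\in R_q}\abs{\phi_{uv}(x)-\phi_{uv}(y)}\Bigr).
$$
This is a continuous metric bounded by $1$, and it equals $1$ exactly on $R_q$.

Let $h_0=1$ and make the following choices recursively for $k\geq1$. First
choose a finite clopen partition $\mathcal P_k$ whose cells have
$\rho_{q_j}$-diameter less than $2^{-k}$ for all $1\leq j<k$. Then choose
$0<h_k<h_{k-1}$ with $3\abs{\mathcal P_k}h_k\leq2^{-k}$, and finally an integer
$q_k\geq k/h_k$. Equip $X$ with the metric $d=\sup_{k\geq1}2^{-k}\rho_{q_k}$. It
is continuous, hence compatible. Let $h(0)=0$, $h(t)=1$ for $t\geq\frac12$, and
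$$
  h(t)=h_k\qquad\text{for }2^{-k-1}\leq t<2^{-k},\quad k\geq1.
$$

A closed set $U$ with $\diam U<2^{-k}$ is $R_{q_k}$-independent, so
$\lambda(U)\leq h_k/k$. Using the largest such $k$ (points are $\lambda$-null)
we see that $\lambda$ is Frostman and that $k\lambda$ is $2^{-k}$-Frostman for
every $k$. Hence $\HH(E)=\infty$ whenever $\lambda(E)>0$.

Conversely, a compact $R_{q_k}$-independent subset of a cell of $\mathcal P_k$
has diameter less than $2^{-k}$. By Lemma~\ref{lem:graphs}(ii), every clopen set
$A$ with $\lambda(A)<\eta_{q_k}$ therefore satisfies
$\HC(A)\leq3\abs{\mathcal P_k}h_k\leq2^{-k}$. Let $\lambda(E)=0$ and fix
$l\geq1$. Choose an open set $G\supseteq E$ with $\lambda(G)<\eta_{q_l}$, and
clopen sets $\emptyset=C_l\subs C_{l+1}\subs\cdots$ with union $G$ such that
$\lambda(G\setminus C_k)<\eta_{q_k}$. Then
$$
  \HC(E)\leq\sum\nolimits_{k\geq l}\HC(C_{k+1}\setminus C_k)\leq2^{1-l}.
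$$
Since $l$ was arbitrary, $\HH(E)=0$.
\end{proof}

\subsection*{Hewitt-Stromberg and lower packing measures}
Let $C_\del(E)$ be the largest cardinality of a subset of $E$ whose points are
more than $\del$ apart. The Hewitt-Stromberg measure is
$$
  \boxm s(E)=\inf\Bigl\{\sum\nolimits_i\boxm s_0(E_i):
  E\subs\bigcup\nolimits_iE_i\Bigr\},\quad\text{where }
  \boxm s_0(E)=\liminf_{\del\to0}C_\del(E)\del^s.
$$
For the lower packing measure $\lpack s$ we refer to~\cite[Section 2]{Zin}. We
need only the following facts proved there: both measures are Borel-regular,
$\boxm s\leq\lpack s$, the value $\boxm s_0(E)$ does not change when $E$ is
replaced by its closure, and $\boxm s_0(E)=0$ implies $\lpack s(E)=0$.

The next theorem answers~\cite[Question 6.5(ii)]{Zin}. A related phenomenon,
the failure of the intermediate value property for lower box dimensions of
subsets, was found by Feng, Wen and Wu~\cite{FWW}.

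\begin{thm}\label{thm:HS}
There is a compact set $K\subs[0,1]$ such that for every $0<s<1$
\begin{enum}
\item $\boxm s(K)=\lpack s(K)=\infty$,
\item every finite Borel measure on $K$ is carried by a Borel set that is null
for $\boxm s$ and $\lpack s$.
\end{enum}
In particular, neither $\boxm s$ nor $\lpack s$ is semifinite on $\Rset$.
\end{thm}
\begin{proof}
Let $n_k=(k+1)!$. For $j\geq1$ and $2^j\leq k<2^{j+1}$ put
$$
  S_k=\Bigl\{x\in2^\omega:\sum\nolimits_{i<j}2^ix(n_{j+i})=k-2^j\Bigr\}.
$$
The $2^j$ sets $S_k$ belonging to one value of $j$ are disjoint. For $k\geq3$
let $A_k=S_{k-1}\cup S_k$, and let
$$
  T=\{x\in2^\omega:x(n)=0\text{ whenever }k\geq3,\ n_k<n<n_{k+1},\ x\notin A_k\}.
$$
Let $K$ be the image of the compact set $T$ under
$\beta(x)=\sum_n2^{-n-1}x(n)$.

(i) Membership in $A_k$ depends only on digits preceding the place $n_k$. So a
word that obeys the rule defining $T$ can always be continued by $0$, and at
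the places $n_k$ by either digit. Let $V$ be a nonempty relatively open subset
of $T$. For all large $k$ there is then a word of length $n_k$ that obeys the
rule and all of whose extensions in $T$ lie in $V\cap S_k$. As
$S_k\subs A_k\cap A_{k+1}$, this word can be continued arbitrarily up to length
$n_{k+2}$. Hence $V$ meets at least $2^{n-n_k}$ cylinders of length $n$ whenever
$n_{k+1}\leq n\leq n_{k+2}$. Since $n_k/n_{k+1}\to0$, we get
$\boxm s_0(\beta(V))=\infty$. By the Baire category theorem, in any countable
cover of $K$ the closure of some member contains such a set $\beta(V)$.

(ii) A finite measure on $K$ is the image of a measure $\mu$ on $T$, because
$\beta|_T$ has a Borel right inverse. We have
$\sum_{2^j<k<2^{j+1}}\mu(A_k)\leq2\norm\mu$, so there are $k_1<k_2<\cdots$ with
$\sum_i\mu(A_{k_i})<\infty$. Thus $\mu$ is carried by the union of the compact
sets $T_l=T\setminus\bigcup_{i\geq l}A_{k_i}$. For $k=k_i$ with $i\geq l$, the
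set $T_l$ meets at most $2^{n_k+1}$ cylinders of length $n_{k+1}$. Therefore
$\boxm s_0(\beta(T_l))=0$.

If a Borel subset of $K$ had finite positive measure, the restriction of the
measure to it would contradict (ii).
\end{proof}

\subsection*{Cartesian products}
Products carry the maximum metric. The inequality
\begin{equation}\label{eq:prod}
  \haus{gh}(X\times Y)\geq\haus g(X)\cdot\haus h(Y)
\end{equation}
originates with Marstrand~\cite{Mar}, and Howroyd~\cite{How96} proved it in
metric spaces under hypotheses of doubling type. Its analogues for
Hewitt-Stromberg and lower packing measures need no hypotheses at
all~\cite[Section 3]{Zin}. We show that~\eqref{eq:prod} does. The space is a
variant of that of Davies and Rogers~\cite{DR}, built from Kneser graphs.

\begin{thm}\label{thm:prod}
There are a compact metric space $X$ and a continuous Hausdorff function $h$
such that $\HH(X)>0$ and $\haus{h^2}(X\times X)=0$.
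\end{thm}
\begin{proof}
For $k\geq1$ let $V_k$ be the family of all $m_k$-element subsets of
$\{1,\dots,3m_k\}$, where the integers $m_k\geq2$ are chosen recursively so that
$m_k\geq k\prod_{j<k}\abs{V_j}^2$. By Lov\'asz's theorem~\cite{Lov}, $V_k$ is
not a union of fewer than $m_k+2$ intersecting families. Let $X=\prod_kV_k$. If
$x$ and $y$ first differ at the $k$th coordinate, let $d(x,y)=2^{-k}$ when
$x_k\cap y_k\neq\emptyset$ and $d(x,y)=2^{1-k}$ otherwise. This is a metric
inducing the product topology. For $k\geq1$, a set has diameter at most $2^{-k}$
exactly when it lies in a cylinder of length $k-1$ and its $k$th coordinates
form an intersecting family. Let $h$ be a continuous Hausdorff function with
$h(2^{-k})=h_k=(m_1\cdots m_k)^{-1}$ for $k\geq0$.

Consider a finite cover of $X$ by nonempty open sets $U_i$, with
$\diam U_i=2^{-k_i}$. We show by downward induction on $k\leq\max_ik_i$ that the
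members meeting a given cylinder $C$ of length $k$ cost at least $h_k$. This is
clear if one of them has $k_i\leq k$. Otherwise let $p$ of them have $k_i=k+1$.
Singletons are intersecting families, so at least $m_{k+1}-p$ subcylinders of
$C$ of length $k+1$ miss these $p$ members. Each of the other members meets only
one subcylinder. By the induction hypothesis the cost is at least
$ph_{k+1}+(m_{k+1}-p)h_{k+1}=h_k$. The case $k=0$ gives $\HC(X)\geq1$.

Next choose $40m_k$ pairs $(a,b)\in\{1,\dots,3m_k\}^2$ independently at random.
The probability that they all miss some set $v\times v'$ with $v,v'\in V_k$ is
at most $2^{6m_k}(8/9)^{40m_k}<1$. Fix pairs that meet every such set. The sets
$$
  \{x\in C:a\in x_k\}\times\{y\in C':b\in y_k\},
$$
where $(a,b)$ is one of the pairs and $C,C'$ are cylinders of length $k-1$,
cover $X\times X$ and have diameter at most $2^{-k}$. Their cost with respect to
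$h^2$ is at most $40m_kh_k^2\prod_{j<k}\abs{V_j}^2\leq40/k$.
\end{proof}

\section{Comments and questions}\label{sec:rem}

\subsection*{Products and subsets of finite measure}
Let $g,h$ be continuous and $X,Y$ compact. A product of Frostman measures for
$g$ and $h$ is a Frostman measure for $gh$. So by Theorem~\ref{thm:finite}, if
$X$ and $Y$ contain compact sets of finite positive measure for $\haus g$ and
$\haus h$, respectively, then so does $X\times Y$ for $\haus{gh}$. The same
observation shows that the space of Theorem~\ref{thm:prod} is pathological.

If only $X$ is known to carry a Frostman measure $\mu$, integration over the
sections of a cover still gives $\haus{gh}(X\times Y)\geq\norm\mu\,\HH(Y)$. A
converse would be a Hausdorff measure analogue of the solution of the
Hu--Taylor problem in~\cite{Zin}.

\begin{question}
Let $X$ be compact and pathological for a continuous $g$. Are there a compact
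space $Y$ and a Hausdorff function $h$ with $\HH(Y)>0$ and
$\haus{gh}(X\times Y)=0$?
\end{question}

\subsection*{Maharam algebras}
Talagrand~\cite{Tal} constructed a nonzero exhaustive submeasure that dominates
no nonzero measure. Like a Hausdorff content, it is defined through the cheapest
covers by weighted sets. Theorem~\ref{thm:rogers} shows that no such example
arises from a continuous Hausdorff function: if the algebra of Borel sets modulo
$\HH$-null sets satisfies the countable chain condition, then $\HH$ is
$\sigma$-finite. In Theorem~\ref{thm:jump} $\sigma$-finiteness fails, but the
algebra is still that of a probability measure.

\begin{question}
Is there a compact space and a discontinuous $h$ for which this algebra is
nontrivial and satisfies the countable chain condition, but is not the algebra
of a probability measure?
\end{question}

\subsection*{Lower packing measures}
The set in Theorem~\ref{thm:HS} has no subsets of finite positive measure
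because it carries no absolutely continuous measure. We do not know whether, as
in Theorem~\ref{thm:finite}, this is the only possible reason.

\begin{question}
Let a compact set $K\subs\Rset$ carry a nonzero finite measure
$\mu\ll\boxm s$. Must $K$ have a subset of finite positive $\boxm s$-measure?
What about $\lpack s$?
\end{question}

\end{document}
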